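\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\A{{\mathcal{A}}}
\newcommand\B{{\mathcal{B}}}
\newcommand\C{{\mathcal{C}}}
\newcommand\M{{\mathcal{M}}}
\newcommand\X{{\mathcal{X}}}
\newcommand\Y{{\mathcal{Y}}}
\renewcommand\S{{\mathcal{S}}}
\newcommand\N{{\mathbb{N}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[On products of sets of density one]{On a question of Bettin, Koukoulopoulos and Sanna on products of sets of density one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A,\B$ be sets of positive integers, each missing $O(x(\log x)^{-a})$ integers up to $x$, where $0<a<1$. Bettin, Koukoulopoulos and Sanna asked for the largest $\psi(a)$ such that $\A\cdot\B$ always misses at most $x(\log x)^{-\psi(a)+o(1)}$ of them. We determine $\psi(a)$ for every $a$, as the value of a variational problem, and we give an explicit extremal set. It follows that $a^2<\psi(a)<a$, and that $\psi(a)-a^2\sim e^{-2/3}a^2e^{-\sqrt{2/a}}$ as $a\to0$.

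We also treat products of $h$ sets with different exponents $a_1,\dots,a_h$. The optimal exponent is then at least $a_1\cdots a_h$, and is asymptotic to this product when the $a_i$ are small.
\end{abstract}
\maketitle

\section{Introduction}

For $\A,\B\subset\N$ we write
$$\A\cdot\B=\{mn:\ m\in\A,\ n\in\B\}\quad\text{ and }\quad R_x(\A)=\frac{|\{n\le x:\ n\notin\A\}|}{x}.$$
Thus $\A$ has density one when $R_x(\A)\to0$.

Hegyv\'ari, Hennecart and Pach \cite{HHP} asked whether $\A\cdot\A$ has density one whenever $\A$ does. Bettin, Koukoulopoulos and Sanna \cite{BKS} proved that it does, and at the end of their proof they raised the problem of the optimal rate. For $0<a<1$, let $\psi(a)$ be the supremum of the $b$ such that $R_x(\A\cdot\B)\ll(\log x)^{-b}$ whenever $R_x(\A),R_x(\B)\ll(\log x)^{-a}$.

\begin{question}\label{q1}
What is the value of $\psi(a)$?
\end{question}

Passing to $\A\cap\B$, one sees that the answer is the same if we require $\A=\B$. The difficulty is that $\A$ may omit $1$ and all the other small integers, so that $\A\cdot\A$ can miss far more integers than $\A$ does.

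By splitting an integer into its smooth and rough parts, it was shown in \cite{BKS} that $\psi(a)\ge a^2/(1+a)$. Bettin, Bordignon and Fazzari \cite{BBF} noted that $\psi(a)\le a$, and proved that $\psi(a)<a$ for $a\le0.11717$ and that
$$\limsup_{a\to0}\frac{\psi(a)}{a^2}\le\frac2{1-\log2}=6.517\ldots$$
To our knowledge these are the best previous bounds.

\smallskip

We answer Question \ref{q1} for all $a$, and for any number of sets. Let
$$Q(u)=u\log u-u+1\quad(u>0),\qquad Q(0)=1.$$
This function is convex and nonnegative, and it decreases from $1$ to $0$ on $[0,1]$. We define $\kappa(a)\in(0,1)$ by $Q(\kappa(a))=a$.

\begin{definition}\label{d1}
Fix $h\ge2$ and $a_1,\dots,a_h\in(0,1)$. A \emph{profile} is a step function $g:[0,1]\to[0,1]$, and its \emph{cost} is $I(g)=\int_0^1Q(g)$. A \emph{splitting} of $g$ consists of numbers $t_1,\dots,t_h\in(0,1]$ with $\max t_i=1$ and profiles $f_1,\dots,f_h$ such that $f_i=0$ on $(t_i,1]$ and $f_1+\dots+f_h\le g$. To a splitting we attach the numbers
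$$\Delta_i=\int_0^{t_i}Q(f_i)-a_it_i.$$
We call $g$ \emph{blocking} if every splitting of $g$ has $\max_i\Delta_i\ge0$, and we put
$$\Psi(a_1,\dots,a_h)=\inf\{I(g):\ g\text{ is blocking}\}.$$
\end{definition}

One should picture a prime $p\le x$ at the point $s=\log\log p/\log\log x$. Then $g(s)$ is the number of prime factors of an integer near $s$, divided by the usual number. A splitting describes a factorization into $h$ factors, the $i$-th of which has size about $\exp((\log x)^{t_i})$.

\begin{theorem}\label{t1}
Let $a_1,\dots,a_h\in(0,1)$. If $R_x(\A_i)\ll(\log x)^{-a_i}$ for $i=1,\dots,h$, then
$$R_x(\A_1\cdots\A_h)\le(\log x)^{-\Psi(a_1,\dots,a_h)+o(1)}.$$
\end{theorem}

\begin{theorem}\label{t2}
There are explicit sets $\A(a)$, $0<a<1$, with $R_x(\A(a))\ll(\log x)^{-a}$, such that for all $h\ge2$ and all $a_1,\dots,a_h\in(0,1)$,
$$R_x\big(\A(a_1)\cdots\A(a_h)\big)=(\log x)^{-\Psi(a_1,\dots,a_h)+o(1)}.$$
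\end{theorem}

Hence $\psi(a)=\Psi(a,a)$. We have no closed form for this number. However, it can be approximated to any accuracy by a minimization in finitely many variables (see \eqref{approx}), and it is very close to $a^2$ at both ends of the range.

\begin{theorem}\label{t3}
For every $0<a<1$ we have
$$a^2\big(1+\kappa(a)^{1/a}\big)\le\psi(a)<a.$$
Moreover $\psi(a)=a^2+o(1-a)$ as $a\to1$, and
$$\psi(a)=a^2+\big(e^{-2/3}+o(1)\big)\,a^2e^{-\sqrt{2/a}}\qquad\text{as }a\to0.$$
\end{theorem}

In particular the exponent $a^2/(1+a)$ is never optimal, while $\psi(a)/a^2\to1$ as $a\to0$. Products of more than two sets are estimated in Section 3.

The proof of Theorem \ref{t1} starts, as in \cite{BKS}, by separating the smooth part of an integer. The new step is to move the primes of this part from one factor to another, one at a time, and to stop where membership in one of the sets changes (Lemma \ref{L2}). The sets in Theorem \ref{t2} refine an idea of \cite{BBF}, where one discards the integers with too few prime factors in a certain range.

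\smallskip

\textbf{Notation.} The letter $p$ denotes a prime, and $\Omega(n)$ counts the prime factors of $n$ with multiplicity. An integer is $y$-smooth if it has no prime factor larger than $y$. Throughout, $L=\log\log x$, $\alpha=\max a_i$, $\Psi=\Psi(a_1,\dots,a_h)$ and $0^0=1$. Step functions have finitely many steps, and their values at finitely many points are ignored. Implied constants and $o(1)$ terms may depend on all parameters that are fixed as $x\to\infty$.

\section{Proof of the results}

Apart from the estimates of Chebyshev and Mertens, we only need the following inequality of Halberstam and Richert \cite{HR}, in the form given in \cite[(2)]{HT}.

\begin{lemma}\label{L1}
Let $\varphi$ be a multiplicative function with $0\le\varphi(p^\nu)\le\lambda_1\lambda_2^{\nu-1}$ for all $p$ and $\nu\ge1$, where $0\le\lambda_2<2$. Then for $z\ge2$,
$$\sum_{n\le z}\varphi(n)\ll_{\lambda_1,\lambda_2}z\exp\Big(\sum_{p\le z}\frac{\varphi(p)-1}p\Big).$$
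\end{lemma}

The next lemma describes the complement of an arbitrary product set.

\begin{lemma}\label{L2}
Let $h\ge1$, let $\X_1,\dots,\X_h\subset\N$ and let $m\in\N\setminus(\X_1\cdots\X_h)$. Then there are a nonempty set $J\subset\{1,\dots,h\}$ and a factorization
$$m=q\prod_{i\in J}m_i\qquad\text{with}\quad\Omega(q)=|J|-1\quad\text{and}\quad m_i\notin\X_i\ \ (i\in J).$$
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=1$ being trivial. Put $\Y=\X_2\cdots\X_h$. If $m\notin\X_1$ we take $J=\{1\}$, and if $m\notin\Y$ we apply the induction hypothesis. So assume that $m\in\X_1$ and $m\in\Y$. Since $m\notin\X_1\cdot\Y$, we have $1\notin\X_1$.

Write $m=p_1\cdots p_r$. The sequence $1,\ p_1,\ p_1p_2,\ \dots,\ m$ starts outside $\X_1$ and ends in $\X_1$. So for some $s$ we have
$$m_1=p_1\cdots p_{s-1}\notin\X_1\qquad\text{and}\qquad m_1p_s\in\X_1.$$
Then $m/(m_1p_s)\notin\Y$, and we finish by applying the induction hypothesis to this integer.
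\end{proof}

The constant profile $\kappa(\alpha)$ is blocking, so $\Psi\le\alpha$. We also need to know that Definition \ref{d1} tolerates small errors. For $\eta\ge0$, call $g$ \emph{$\eta$-blocking} if every splitting of $g$ has $\max_i\Delta_i\ge-\eta$.

\begin{lemma}\label{L3}
Let $g$ be $\eta$-blocking and let $0<\sigma<1$. Put $g_\sigma(s)=0$ for $s\le\sigma$ and $g_\sigma(s)=g\big(\frac{s-\sigma}{1-\sigma}\big)$ for $s>\sigma$. Then $I(g_\sigma)\le I(g)+\sigma$, and every splitting of $g_\sigma$ satisfies
$$\max_i\Delta_i\ge\min\big\{(1-\alpha)\min_it_i,\ (1-\alpha)\sigma-\eta\big\}.$$
Consequently $\Psi\le I(g)+\eta/(1-\alpha)$.
\end{lemma}

\begin{proof}
We have $I(g_\sigma)=\sigma+(1-\sigma)I(g)$. If some $t_i\le\sigma$, then $f_i=0$ and $\Delta_i=(1-a_i)t_i$. If all $t_i>\sigma$, then rescaling $[\sigma,1]$ to $[0,1]$ gives a splitting of $g$, whose numbers $\Delta_i'$ satisfy
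$$\Delta_i=(1-a_i)\sigma+(1-\sigma)\Delta_i'.$$
Some $\Delta_i'$ is at least $-\eta$, and the inequality follows. The last assertion is trivial if $\eta=0$ or $\eta\ge1-\alpha$. Otherwise $g_\sigma$ is blocking for $\sigma=\eta/(1-\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix an integer $K>2/(1-\alpha)$ and let $x$ be large. We may assume that
$$R_x(\A_1\cdots\A_h)=(\log x)^{-b}\qquad\text{with}\quad b\le\frac{1+\alpha}2<1-\frac1K,$$
since otherwise there is nothing to prove. We will construct a $(2/K)$-blocking profile of cost at most $b+1/K+o(1)$. By Lemma \ref{L3} this gives
$$b\ge\Psi-\frac3{K(1-\alpha)}-o(1),$$
and the theorem follows because $K$ is arbitrary.

\smallskip

\emph{Step 1: a set of integers with a common profile.}
For $1\le k\le K$ put $y_k=\exp((\log x)^{k/K})$ and $U_k=(\frac{k-1}K,\frac kK]$. For $2\le k\le K$ let $P_k$ be the set of primes in $(y_{k-1},y_k]$, so that $\sum_{p\in P_k}1/p=L/K+O(1)$.

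By Lemma \ref{L1} with $\varphi(n)=(3/2)^{\Omega(n)}$, the number of $n\le x$ with $\Omega(n)>4L$ is
$$\ll x(\log x)^{1/2-4\log(3/2)}\ll x/\log x.$$
Also, only $O(x/y_1)$ integers $n\le x$ are divisible by the square of a prime $p>y_1$. We discard both kinds. We sort the remaining $n\le x$ outside $\A_1\cdots\A_h$ according to their numbers of prime factors in $P_2,\dots,P_K$. There are at most $(4L+1)^K$ classes, so one of them, $\S$, satisfies
$$|\S|=x(\log x)^{-b+o(1)}.$$
Say that every $n\in\S$ has exactly $\omega_k$ prime factors in $P_k$. For $2\le k\le K$ define $G=K\omega_k/L$ and $g=\min(G,1)$ on $U_k$. Note that a $y_{K-1}$-smooth divisor of an element of $\S$ is at most $y_{K-1}^{4L}\le\sqrt x$.

\smallskip

\emph{Step 2: two counting estimates.}
Let $1\le j<K$, and let $f$ be a function equal to $K\nu_k/L$ on $U_k$ for $j<k\le K$, where the $\nu_k$ are integers in $[0,4L]$. Let $\C_j(f)$ be the set of squarefree integers having exactly $\nu_k$ prime factors in $P_k$ for $j<k\le K$, and no other prime factors. Put
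$$s_j(f)=\int_{j/K}^1(1-Q(f))=\int_{j/K}^1(f-f\log f).$$
Since $\nu!\ge(\nu/e)^\nu$, we have
\begin{equation}\label{harm}
\sum_{c\in\C_j(f)}\frac1c\le\prod_{j<k\le K}\frac{(L/K+O(1))^{\nu_k}}{\nu_k!}\ll(\log x)^{s_j(f)}.
\end{equation}
Next let $\varphi$ be multiplicative and supported on the squarefree integers, with $\varphi(p)=K\nu_k/L$ for $p\in P_k$, $j<k\le K$, and $\varphi(p)=0$ for all other $p$. On $\C_j(f)$ it takes the constant value $\exp(L\int_{j/K}^1f\log f)$. So Lemma \ref{L1} gives
\begin{equation}\label{count}
|\C_j(f)\cap[1,z]|\ll z(\log x)^{s_j(f)-1}\qquad(\sqrt x\le z\le x).
\end{equation}
Both estimates are uniform in $f$.

\smallskip

\emph{Step 3: choice of the profile.}
Put $I_j=j/K+\int_{j/K}^1Q(g)$. Every $n\in\S$ has the form $mc$, where $m\le\sqrt x$ is $y_1$-smooth and $c\in\C_1(G)$. The sum of $1/m$ is $O((\log x)^{1/K})$, so \eqref{count} yields
$$b\ge\int_{1/K}^1Q(G)-o(1)\ge I_1-\frac1K-o(1).$$
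Moreover $I_{j+1}-I_j\le1/K$ and $I_{K-1}\ge1-1/K>b$. From now on let $j$ be the least positive index with $I_j\ge b$. Then $j<K$ and
\begin{equation}\label{Ij}
b\le I_j\le b+1/K+o(1).
\end{equation}
Put $\delta=j/K$, and let $g_0$ be the profile equal to $0$ on $[0,\delta]$ and to $g$ on $(\delta,1]$. Its cost is $I_j$. It remains to show that $g_0$ is $(2/K)$-blocking.

\smallskip

\emph{Step 4: normalizing a splitting.}
Take a splitting of $g_0$, and relabel the indices so that $t_h=1$. For $i<h$, replace $t_i$ by the largest multiple of $1/K$ not exceeding $\min(t_i,1-1/K)$, and set $f_i=0$ beyond this point. This increases $\Delta_i$ by at most $1/K$. If now $t_i\le\delta$ for some $i$, then the new $\Delta_i$ equals $(1-a_i)t_i\ge0$ and we are done. So assume that all $t_i>\delta$.

Replace every $f_i$ by its mean value on each $U_k$. By Jensen's inequality no $\Delta_i$ increases. For $i<h$, round the values of $f_i$ down to integer multiples of $K/L$. Since $Q$ is uniformly continuous on $[0,1]$, this changes $\Delta_i$ by $o(1)$. Finally put $F=f_1+\dots+f_{h-1}$ and enlarge $f_h$ to $g_0-F$, which does not increase $\Delta_h$. It is now enough to prove that the resulting splitting satisfies
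\begin{equation}\label{goal}
\max_i\Delta_i\ge-o(1),
\end{equation}
with $o(1)$ independent of the splitting.

\smallskip

\emph{Step 5: double counting.}
Let $N$ be the number of tuples $(m,c_1,\dots,c_h)$ such that $m$ is $y_j$-smooth and
$$mc_1\cdots c_h\in\S,\qquad c_i\in\C_j(f_i)\quad(i<h),\qquad c_h\in\C_j(G-F).$$
Write $s_i=s_j(f_i)$ for $i<h$, and $s_h=s_j(G-F)$. The number of tuples with a given product $n\in\S$ is a product of multinomial coefficients, one for each $P_k$ with $k>j$. By Stirling's formula it equals $(\log x)^{s_1+\dots+s_h-s_j(G)+o(1)}$. Hence
\begin{equation}\label{Nlow}
N=x(\log x)^{-b-s_j(G)+s_1+\dots+s_h+o(1)}.
\end{equation}

Given such a tuple, put $\X_i=\{u\in\N:\ uc_i\in\A_i\}$. Since $\S$ is disjoint from $\A_1\cdots\A_h$, we have $m\notin\X_1\cdots\X_h$. Let $J$, $q$ and $m_i$ be given by Lemma \ref{L2}. Set $d_i=m_ic_i$ for $i\in J$ and $d_i=c_i$ for $i\notin J$. Then
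$$qd_1\cdots d_h\in\S,\qquad\Omega(q)<h,\qquad d_i\notin\A_i\quad(i\in J).$$
The numbers $q,d_1,\dots,d_h$ determine the tuple, because $c_i$ is the part of $d_i$ made of primes larger than $y_j$. We count them for a fixed $J$.

The integer $qd_1\cdots d_{h-1}$ is $y_{K-1}$-smooth, so $z=x/(qd_1\cdots d_{h-1})\ge\sqrt x$. The number of choices for $d_h\le z$ is $O(z(\log x)^{-a_h})$ if $h\in J$, by hypothesis. It is $O(z(\log x)^{s_h-1})$ if $h\notin J$, by \eqref{count}. It remains to sum $z$ over $q,d_1,\dots,d_{h-1}$.
\begin{itemize}
\item The sum of $1/q$ is $O(L^h)$.
\item If $i<h$ and $i\notin J$, the sum of $1/d_i$ is $O((\log x)^{s_i})$, by \eqref{harm}.
\item If $i<h$ and $i\in J$, then $d_i\le D=\exp(4L(\log x)^{t_i})$. By partial summation, the sum of $1/d_i$ is at most
$$\sum_{d\le D,\ d\notin\A_i}\frac1d\ll(\log D)^{1-a_i}=(\log x)^{(1-a_i)t_i+o(1)}.$$
\end{itemize}
There are fewer than $2^h$ sets $J$. So for some nonempty $J$,
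$$N\le x(\log x)^{-1+\sum_{i\in J}(1-a_i)t_i+\sum_{i\notin J}s_i+o(1)}.$$
Comparing this with \eqref{Nlow} we obtain
\begin{equation}\label{key}
\sum_{i\in J}\big((1-a_i)t_i-s_i\big)\ge1-s_j(G)-b-o(1).
\end{equation}

Let $W=\int_\delta^1(Q(G)-Q(g))\ge0$. Then $1-s_j(G)=I_j+W$, so by \eqref{Ij} the right side of \eqref{key} is at least $W-o(1)$. For $i<h$ the function $f_i$ vanishes outside $(\delta,t_i]$, so $(1-a_i)t_i-s_i=\Delta_i$. For $i=h$, convexity gives $Q(G-F)-Q(g-F)\le Q(G)-Q(g)$, and therefore
$$(1-a_h)t_h-s_h=\delta+\int_\delta^1Q(G-F)-a_h\le\Delta_h+W.$$
Thus $\sum_{i\in J}\Delta_i\ge-o(1)$, which proves \eqref{goal}.
\end{proof}

For Theorem \ref{t2} we discard every integer whose shortage of prime factors is costly enough. We measure the shortage on a fixed system of ranges, so that one set works for all $x$.

\begin{definition}\label{d2}
For $k\ge0$ let $V_k$ be the set of primes with $k^2<\log\log p\le(k+1)^2$, let $w_k=2k+1$, and let $v_k(n)$ be the number of primes in $V_k$ that divide $n$. Put
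$$D_r(n)=\sum_{0\le k<r}w_k\,Q\Big(\min\Big(1,\frac{v_k(n)}{w_k}\Big)\Big).$$
With $\ell(n)=\log\log n$ and $r(n)=\lfloor\sqrt{\ell(n)}\rfloor$, we define
$$\A(a)=\big\{n\ge16:\ D_{r(n)}(n)<a\,\ell(n)+\ell(n)^{3/4}\big\}.$$
\end{definition}

Note that $\sum_{p\in V_k}1/p=w_k+O(1)$.

\begin{lemma}\label{L4}
For $0<a<1$ we have $R_x(\A(a))\ll(\log x)^{-a}$.
\end{lemma}

\begin{proof}
Let $r=\lfloor\sqrt L\rfloor$. If $\sqrt x<n\le x$ and $n\notin\A(a)$, then
$$D_r(n)\ge D_{r(n)}(n)\ge aL+L^{3/4}-O(1).$$
We sort these $n$ according to the numbers $u_k=\min(1,v_k(n)/w_k)$, $k<r$. There are at most $\prod_{k<r}(w_k+1)=\exp(O(\sqrt L\log L))$ classes.

Fix a class. The multiplicative function $\varphi(n)=\prod_{k<r}u_k^{v_k(n)}$ takes values in $[0,1]$, and it equals $\prod_{k<r}u_k^{u_kw_k}$ on the class. By Lemma \ref{L1}, the size of the class is
$$\ll x\exp\Big(-\sum_{k<r}w_kQ(u_k)+O(r)\Big)\le x\exp\big(-aL-L^{3/4}+O(\sqrt L)\big).$$
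Summing over the classes gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{L4} and Theorem \ref{t1}, only the lower bound for $R_x$ remains. Fix a blocking profile $g$ and $0<\sigma<1$, and let $g_\sigma$ be as in Lemma \ref{L3}. It suffices to find $x(\log x)^{-I(g_\sigma)+o(1)}$ integers up to $x$ outside $\A(a_1)\cdots\A(a_h)$.

Let $\rho=\lfloor\sqrt L\rfloor-2$, so that $L-\rho^2\asymp\sqrt L$. For $0\le k<\rho$ put
$$E_k=\Big(\frac{k^2}L,\frac{(k+1)^2}L\Big],\qquad\nu_k=\big\lfloor w_k\inf_{E_k}g_\sigma\big\rfloor.$$
Let $\M$ be the set of squarefree integers with exactly $\nu_k$ prime factors in $V_k$ for each $k<\rho$, and no other prime factors. Every $m\in\M$ satisfies $m\le\exp(Le^{\rho^2})\le x^{1/3}$. Since $\nu_k=0$ for $k^2<\sigma L$, all prime factors of $m$ exceed $\exp((\log x)^\sigma)$. Put
$$\S=\{mp\le x:\ m\in\M,\ p>\sqrt x\}.$$

We first estimate $|\S|$. When $\nu_k>0$, deleting fewer than $\nu_k$ primes from $V_k$ changes the sum of reciprocals by $o(1)$. Also $\nu_k\le w_k$. Hence, by Stirling's formula,
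\begin{align*}
\sum_{m\in\M}\frac1m&\ge\prod_{k<\rho,\ \nu_k>0}\frac{(w_k-O(1))^{\nu_k}}{\nu_k!}\\
&\ge\exp\Big(\sum_{k<\rho}w_k\big(1-Q(\nu_k/w_k)\big)-O(\sqrt L\log L)\Big).
\end{align*}
The interval $E_k$ has length $w_k/L$, and on it $\nu_k/w_k=g_\sigma+o(1)$, except for $O(1)$ values of $k$. So the last expression is $(\log x)^{1-I(g_\sigma)+o(1)}$. For each $m$ there are $\gg x/(m\log x)$ choices of $p$. Thus $|\S|\ge x(\log x)^{-I(g_\sigma)+o(1)}$.

Now suppose that some $n=mp\in\S$ can be written as $d_1\cdots d_h$ with $d_i\in\A(a_i)$. Each $d_i$ is larger than $1$, so $\ell(d_i)>\sigma L$. Let $i_0$ be the index with $p\mid d_{i_0}$. Then $\ell(d_{i_0})>L-1$ and $r(d_{i_0})>\rho$. Put
$$\rho_i=\min(r(d_i),\rho),\qquad t_{i_0}=1,\qquad t_i=\rho_i^2/L\quad(i\ne i_0).$$
Let $f_i=v_k(d_i)/w_k$ on $E_k$ for $k<\rho_i$, and $f_i=0$ elsewhere. Since $n$ is squarefree, we have $\sum_iv_k(d_i)=\nu_k$ for $k<\rho$. So we have defined a splitting of $g_\sigma$.

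For every $i$ we have $t_iL=\ell(d_i)+O(\sqrt L)$, and in particular $t_i\ge\sigma/2$. By Lemma \ref{L3}, some $i$ satisfies $\Delta_i\ge c=(1-\alpha)\sigma/2$. For this $i$,
$$D_{r(d_i)}(d_i)\ge D_{\rho_i}(d_i)\ge L\int_0^{t_i}Q(f_i)-O(\sqrt L)\ge a_i\ell(d_i)+cL-O(\sqrt L).$$
For large $x$ this contradicts $d_i\in\A(a_i)$.
\end{proof}

The two proofs also show how to approximate $\Psi$. For $K>2/(1-\alpha)$, let $\Psi_K$ be the infimum of the costs of the $(2/K)$-blocking profiles that are constant on each of $U_1,\dots,U_K$. Then
\begin{equation}\label{approx}
\Psi_K-\frac1K\le\Psi\le\Psi_K+\frac2{K(1-\alpha)}.
\end{equation}
The second inequality follows from Lemma \ref{L3}. For the first, apply \eqref{Ij} to the sets of Theorem \ref{t2}, for which $b=\Psi+o(1)$.

\begin{proof}[Proof of Theorem \ref{t3}]
Here $h=2$ and $a_1=a_2=a$. By symmetry, and because $Q$ decreases on $[0,1]$, we need only consider splittings with $t_1=t$, $f_1=f$, $t_2=1$ and $f_2=g-f$. For these,
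$$\Delta_1=\int_0^tQ(f)-at,\qquad\Delta_2=\int_0^tQ(g-f)+\int_t^1Q(g)-a.$$
Write $\kappa=\kappa(a)$ and $\mu=\log(1/\kappa)$, so that $1-a=\kappa(1+\mu)$. Since $Q$ lies above its tangent lines, for all $u\ge0$ and all real $s$ we have
\begin{equation}\label{tan}
Q(u)\ge a+\mu(\kappa-u)\qquad\text{and}\qquad Q(u)+su\ge1-e^{-s}.
\end{equation}

\emph{The lower bound.}
Let $z=\kappa^{1/a}<\kappa$. Then $Q(z)=1-z-\mu z/a>a$, so $z<a/\mu$. By \eqref{tan} with $u=1$ we have $a/\mu\le1-\kappa$, and hence $\kappa+z<1$. Put $t=a/Q(z)<1$. By \eqref{tan},
$$tQ(\kappa+z)\ge t(a-\mu z)=ta\,(Q(z)+z)\ge a^2(1+z).$$
So it suffices to show that a profile $g$ with $I(g)<tQ(\kappa+z)$ is not blocking.

Define $v\in(\kappa+z,1]$ by $tQ(v)=\int_0^tQ(g)$. By Jensen's inequality, the mean of $g$ on $[0,t]$ is at least $v$. For $0<\theta<1$, the identity
$$Q(\theta u)=\theta Q(u)+u\,\theta\log\theta+1-\theta$$
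therefore gives $\int_0^tQ(\theta g)\le tQ(\theta v)$. Taking $f=\theta g$ on $[0,t]$, we find
$$\Delta_1\le t\,(Q(\theta v)-a),\qquad\Delta_2\le t\big(Q((1-\theta)v)-Q(v)\big)+I(g)-a.$$
By convexity, $Q(v-\kappa)-Q(v)\le Q(z)-Q(\kappa+z)$. So at $\theta=\kappa/v$ the bound for $\Delta_2$ is at most $I(g)-tQ(\kappa+z)<0$. For a slightly larger $\theta$ both bounds are negative, and $g$ is not blocking.

\smallskip

For the upper bounds we use the profile equal to $\kappa$ on $[0,T]$ and to a constant $\gamma$ on $(T,1]$. A splitting with $t\le T$ has $\Delta_1\ge0$, so we may assume that $t>T$.

\smallskip

\emph{The case $a\to0$.}
From $a=1-e^{-\mu}(1+\mu)=\mu^2/2-\mu^3/3+O(\mu^4)$ we get $\mu=\sqrt{2a}+2a/3+O(a^{3/2})$. Put $\lambda=1/a-(\log a)^2$. Then
\begin{equation}\label{kap}
\kappa^\lambda\sim\kappa^{1/a}\sim e^{-2/3}e^{-\sqrt{2/a}}.
\end{equation}
Take $\gamma=1$ and $T=a/(1-\kappa^\lambda)$, which is less than $1$ for small $a$. We have
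$$\Delta_2+\lambda\Delta_1=\int_0^t\big(Q(g-f)+\lambda(Q(f)-a)\big)-a.$$
Write $u=g-f$. On $[0,T]$, by \eqref{tan}, the integrand is at least $Q(u)+\lambda\mu u\ge1-\kappa^\lambda$. On $(T,t]$ we use $Q(1-u)\ge u^2/2$, together with \eqref{tan} for $s=\log\lambda$. There the integrand is at least
$$1-\frac1\lambda-u\log\lambda+\frac{\lambda u^2}2-\lambda a\ \ge\ a(\log a)^2-\frac1\lambda-\frac{(\log\lambda)^2}{2\lambda},$$
which is positive for small $a$. Hence $\Delta_2+\lambda\Delta_1\ge T(1-\kappa^\lambda)-a=0$, and $g$ is blocking. Thus
$$a^2(1+\kappa^{1/a})\le\psi(a)\le aT=\frac{a^2}{1-\kappa^\lambda},$$
and the asymptotic formula follows from \eqref{kap}.

\smallskip

\emph{The remaining assertions.}
By convexity, $Q(f)+Q(g-f)\ge2Q(g/2)=Q(g)+1-g\log2$. Therefore
$$\Delta_1+\Delta_2\ge I(g)-a+(1-a)t-\log2\int_0^tg.$$
The right side is affine in $t$ on $[T,1]$, and $a-I(g)=(1-T)(a-Q(\gamma))$. Looking at $t=T$ and $t=1$, we see that $g$ is blocking provided that
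\begin{equation}\label{two}
\begin{split}
(1-T)(a-Q(\gamma))\le\min\big\{&T\kappa(1+\mu-\log2),\\
&\kappa(1+\mu)-(T\kappa+(1-T)\gamma)\log2\big\}.
\end{split}
\end{equation}
For any $a$, this holds with $T=1/2$ and $\gamma$ slightly larger than $\kappa$. Then $I(g)<a$, so $\psi(a)<a$.

Finally let $a\to1$, so that $\kappa\to0$ and $1-a\sim\kappa\mu$. Fix $0<\varepsilon<1/2$, and take $T=1-\varepsilon$ and $\gamma=(1-\varepsilon)\kappa/\varepsilon$. The left side of \eqref{two} is $(1-2\varepsilon+o(1))\kappa\mu$, and the right side is $(1-\varepsilon+o(1))\kappa\mu$. So \eqref{two} holds for $a$ near $1$, and
$$a^2\le\psi(a)\le a-(1-2\varepsilon+o(1))(1-a)=a^2+(2\varepsilon+o(1))(1-a).$$
Since $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\section{A related question}

It was deduced in \cite{BKS} that a product of any number of copies of a set of density one again has density one. How does the rate depend on the number of factors? Theorems \ref{t1} and \ref{t2} reduce this question to estimating $\Psi$, and it turns out that small exponents essentially multiply.

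\begin{theorem}\label{t4}
For all $h\ge2$ and $a_1,\dots,a_h\in(0,1)$,
$$a_1\cdots a_h\le\Psi(a_1,\dots,a_h)\le\frac{a_1\cdots a_h}{Q(1-\kappa(\alpha))^{h-1}}.$$
In particular, if $R_x(\A_i)\ll(\log x)^{-a_i}$ for all $i$, then
$$R_x(\A_1\cdots\A_h)\le(\log x)^{-a_1\cdots a_h+o(1)},$$
and for fixed $h$ the optimal exponent is asymptotic to $a_1\cdots a_h$ as $\alpha\to0$.
\end{theorem}

\begin{proof}
Let $g$ be a profile with $b=I(g)<a_1\cdots a_h$. The function
$$H(t)=b+\int_0^t(1-Q(g))$$
is continuous and nondecreasing, with $H(0)=b$, $H(1)=1$ and $H(t)\ge t$. Since $b<a_1\cdots a_h$, we can choose $b=u_0<u_1<\dots<u_h=1$ with $u_{i-1}<a_iu_i$ for every $i$. Then choose $0=t_0<t_1<\dots<t_h=1$ with $H(t_i)=u_i$. Let $f_i=g$ on $(t_{i-1},t_i]$ and $f_i=0$ elsewhere. For this splitting,
$$\Delta_i=(1-a_i)t_i-(u_i-u_{i-1})\le u_{i-1}-a_iu_i<0$$
for every $i$. So $g$ is not blocking, which proves the lower bound.

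For the upper bound put $\beta=Q(1-\kappa(\alpha))$ and $T=a_1\cdots a_h/\beta^{h-1}$. We may assume that $T<1$. Let $g=0$ on $[0,T]$ and $g=1$ on $(T,1]$, so that $I(g)=T$. Suppose that a splitting of $g$ has $\Delta_i<0$ for all $i$, and relabel so that $t_1\le\dots\le t_h=1$. From $a_1t_1>\min(t_1,T)$ we get $a_1t_1>T$.

For $i<h$, Jensen's inequality shows that the mean of $f_i$ on $[0,t_i]$ exceeds $\kappa(a_i)\ge\kappa(\alpha)$. So the mean of $f_{i+1}$ on $[0,t_i]$ is less than $1-\kappa(\alpha)$. By Jensen's inequality again,
$$a_{i+1}t_{i+1}>\int_0^{t_i}Q(f_{i+1})\ge\beta t_i.$$
Multiplying these inequalities gives $a_1\cdots a_h>T\beta^{h-1}$, a contradiction. Hence $g$ is blocking. Finally, $\beta\to1$ as $\alpha\to0$.
\end{proof}

Two finer points are left open by our results.

\begin{question}\label{q2}
Is there a closed formula for $\Psi(a,a)$?
\end{question}

\begin{question}\label{q3}
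Can the factor $(\log x)^{o(1)}$ in Theorem \ref{t1} be replaced by a power of $\log\log x$?
\end{question}

\begin{thebibliography}{9}

\bibitem{BBF} S. Bettin, M. Bordignon and A. Fazzari, \emph{On products of sets of natural density one}, arXiv:2504.01665.

\bibitem{BKS} S. Bettin, D. Koukoulopoulos and C. Sanna, \emph{A note on the natural density of product sets}, Bull. Lond. Math. Soc. \textbf{53} (2021), 1407--1413.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{On a result of R. R. Hall}, J. Number Theory \textbf{11} (1979), 76--89.

\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Effective mean value estimates for complex multiplicative functions}, Math. Proc. Cambridge Philos. Soc. \textbf{110} (1991), 337--351.

\bibitem{HHP} N. Hegyv\'ari, F. Hennecart and P. P. Pach, \emph{On the density of sumsets and product sets}, Australas. J. Combin. \textbf{74} (2019), 1--16.

\end{thebibliography}

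\end{document}
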